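\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,latexsym,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\vnten}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}

\begin{document}

\title{Contractive homomorphisms between quantum convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\G$ and $\HH$ be arbitrary locally compact quantum groups.  We classify
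the completely contractive homomorphisms from $L^1(\G)$ to the measure algebra
of $\HH$ which respect the scaling groups.  They correspond to pairs consisting
of a contractive idempotent measure on $\HH$, and an action of $\G$, commuting
with translations, on the associated ternary ring of operators.  The condition
on scaling groups is automatic if $\G$ is compact, discrete or classical, or if
$\G$ and $\HH$ are Kac algebras.  For Kac algebras we also show that every
positive homomorphism is completely positive on either $L^1(\G)$ or $L^1(\G')$.
This unifies theorems of Greenleaf, of Ilie and Spronk, and of Pham.  The
condition on scaling groups is not automatic in general: using Faddeev's quantum
dilogarithm, we construct a completely positive homomorphism between quantum
convolution algebras which is injective, has dense range, and is not isometric.
\end{abstract}

\section{Introduction}

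The theory of locally compact quantum groups treats the group algebra $L^1(G)$
and the Fourier algebra $A(G)$ as two instances of one object, the convolution
algebra $L^1(\G)$ of a quantum group $\G$.  This algebra is an ideal in the
universal measure algebra $M_u(\G)$, which in the two cases is $M(G)$ and the
Fourier--Stieltjes algebra $B(G)$.  The \emph{homomorphism problem} asks for a
description of the homomorphisms $L^1(\G)\rightarrow M_u(\HH)$ in terms of $\G$
and $\HH$.

For groups, the first step was Wendel's description \cite{wen} of the isometric
isomorphisms between group algebras.  Cohen \cite{cohen} solved the problem for
abelian groups, and Greenleaf \cite{green} found all contractive homomorphisms
$L^1(G)\rightarrow M(H)$ for general $G$ and $H$; see also Stokke \cite{stokke}.
The dual theory developed in the same order.  Walter \cite{wal} treated isometric
isomorphisms of Fourier algebras, and Ilie and Spronk \cite{is} treated completely
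bounded homomorphisms $A(G)\rightarrow B(H)$ for amenable $G$.  Pham \cite{pham}
then showed that every contractive homomorphism $A(G)\rightarrow B(H)$ comes from
an affine or anti-affine map defined on an open coset of $H$.

For quantum groups, the first of these steps has been taken.  Isometric
isomorphisms were described by De Canni\`ere, Enock and Schwartz \cite{des} for
Kac algebras, and by Daws and Pham \cite{dp} in general.  At the other extreme,
when $\G$ is trivial, a contractive homomorphism is just a contractive idempotent
in $M_u(\HH)$.  These were studied by Neufang, Salmi, Skalski and Spronk
\cite{nsss} and by Kasprzak \cite{kas}.  We know of no earlier quantum version of
the theorems of Greenleaf and Pham.  Greenleaf's proof uses point masses, and
Pham's uses the points of $H$.  The proofs in \cite{des,dp} start from Kadison's
theorem on surjective isometries.  None of these tools is available for a
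general homomorphism.

Our main result, Theorem~\ref{thm:main}, is such a version.  A contractive
idempotent $\mu\in M_u(\HH)$ determines a ternary ring of operators
$X_\mu\subseteq L^\infty(\HH)$, to be thought of as the sections of a homogeneous
line bundle.  An action of $\G$ on $X_\mu$ which commutes with the left
translations of $\HH$ gives a completely contractive homomorphism
$L^1(\G)\rightarrow M_u(\HH)$, which we call \emph{standard}.  We show that a
non-zero completely contractive homomorphism is standard if and only if it
respects the scaling groups.  This always happens if $\G$ is compact, discrete or
classical, and if both scaling groups are trivial.  No amenability is assumed,
and the range is even allowed to lie in the completely bounded multiplier algebra
of $L^1(\HH)$.  It follows that such a homomorphism has closed range, and is a
complete isometry modulo its kernel.

We then drop complete contractivity.  If the scaling groups are trivial, we show
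that a positive homomorphism is standard either for $\G$ or for the commutant
$\G'$ (Theorem~\ref{thm:pos}).  The same holds for a contractive homomorphism
whose range does not annihilate the intrinsic group of $\HH$.  That condition is
automatic for Fourier algebras, so this contains Pham's theorem.  We do not know
whether it can be removed in general.

We finish by showing that there really are non-standard homomorphisms
(Theorem~\ref{thm:exotic}).  Between the convolution algebras of two quantum
planes with different deformation parameters, there is a completely positive
homomorphism which is injective with dense range, but is not isometric.  So,
unlike the theorem on isometries in \cite{dp}, the theorems of Greenleaf and Pham
do not extend unconditionally beyond Kac algebras, and Theorem~\ref{thm:main}
identifies the obstruction exactly.

\section{Locally compact quantum groups}

Our references are \cite{kv,kusvn}, and our notation is that of \cite{dp}.  The
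fundamental unitary $W\in L^\infty(\G)\vnten L^\infty(\hat\G)$ satisfies
\[ \Delta(x)=W^*(1\otimes x)W, \qquad (\Delta\otimes\iota)(W)=W_{13}W_{23},
\qquad (\tau_t\otimes\hat\tau_t)(W)=W. \]
The antipode $S=R\tau_{-i/2}$ is $\sigma$-weakly closed and anti-multiplicative.
The slices $(\iota\otimes\nu)(W)$ are $\sigma$-weakly dense in $L^\infty(\G)$ and
form a core for $S$.  Likewise the slices $(\omega\otimes\iota)(W^*)$ form a core
for $\hat S$, and
\[ S\big((\iota\otimes\nu)(W)\big)=(\iota\otimes\nu)(W^*), \qquad
\hat S\big((\omega\otimes\iota)(W^*)\big)=(\omega\otimes\iota)(W). \]
If $\Delta(x)=1\otimes x$ then $x$ is a scalar, and a projection $e$ with
$\Delta(e)\leq 1\otimes e$ is $0$ or $1$, see \cite[Lemma~6.4]{kv}.  The
commutant $\G'$ can be identified with the opposite algebra of $L^\infty(\G)$,
with the same coproduct and unitary antipode.  The quantum group $\G^\op$ has the
flipped coproduct, and its antipode is $S^{-1}$.

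Call $\omega\in L^1(\G)$ \emph{entire} if $t\mapsto\omega\tau_t$ extends to an
entire function (here $\omega\tau_t$ means $\omega\circ\tau_t$).  Such
functionals are dense, and for them $\omega S=\omega R\tau_{-i/2}$ is again
entire.  We have $x\in D(S)$ with $S(x)=y$ if and only if
$\ip{x}{\omega S}=\ip{y}{\omega}$ for all entire $\omega$.

A \emph{corepresentation} is an element $U\in L^\infty(\G)\vnten\mc B(K)$ with
$(\Delta\otimes\iota)(U)=U_{13}U_{23}$.  We call $U$ \emph{essentially unitary}
if $U^*U=UU^*=1\otimes p$ for some projection $p$.  In this case
\begin{equation}\label{eq:SU}
S\big((\iota\otimes\nu)(U)\big)=(\iota\otimes\nu)(U^*) \qquad (\nu\in\mc B(K)_*).
\end{equation}
The formula $\omega\mapsto(\omega\otimes\iota)(U)$ gives a bijection between
essentially unitary corepresentations and $*$-representations of the universal
C$^*$-algebra $C_u(\hat\G)$, with $p$ the projection onto the essential subspace;
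see \cite{kusun}.  The \emph{intrinsic group} of $\G$ consists of the unitaries
$u$ with $\Delta(u)=u\otimes u$.  By \cite[Theorem~3.2]{dp} these are exactly the
characters of $L^1(\G)$.

\subsection{Measures and multipliers}

Set $M_u(\HH)=C_u(\HH)^*$.  The fundamental unitary $W$ of $\HH$ lifts to a
unitary $\mc W\in M(C_u(\HH)\otimes C_0(\hat\HH))$, whose slices are dense in
$C_u(\HH)$, with $(\Delta_u\otimes\iota)(\mc W)=\mc W_{13}\mc W_{23}$ and
$(\iota\otimes\hat\Delta)(\mc W)=\mc W_{13}\mc W_{12}$.

Let $\mc M(\HH)$ be the algebra, under composition, of normal completely bounded
maps $L$ on $L^\infty(\HH)$ with $\Delta L=(\iota\otimes L)\Delta$.  These are
the adjoints of the completely bounded right multipliers of $L^1(\HH)$.  Each
$\mu\in M_u(\HH)$ defines $L_\mu\in\mc M(\HH)$ by
$\ip{L_\mu(x)}{\theta}=\ip{x}{\theta\mu}$, for $\theta\in L^1(\HH)$.  The map
$\mu\mapsto L_\mu$ is an injective, completely contractive homomorphism (see
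\cite[Section~8]{daws}), and
\[ (L_\mu\otimes\iota)(W)=W\big(1\otimes(\mu\otimes\iota)(\mc W)\big). \]
We shall need the following theorem of Daws \cite{daws2}.

\begin{theorem}\label{thm:daws}
Every completely positive member of $\mc M(\HH)$ is $L_\mu$ for some positive
$\mu\in M_u(\HH)$.
\end{theorem}

By operator space duality, completely contractive homomorphisms
$\Phi:L^1(\G)\rightarrow\mc M(\HH)$ correspond, through
$\Phi(\omega)=(\iota\otimes\omega)\Psi$, to normal complete contractions
$\Psi:L^\infty(\HH)\rightarrow L^\infty(\HH)\vnten L^\infty(\G)$ with
\begin{equation}\label{eq:Psi}
(\Delta_\HH\otimes\iota)\Psi=(\iota\otimes\Psi)\Delta_\HH, \qquad
(\Psi\otimes\iota)\Psi=(\iota\otimes\Delta_\G)\Psi.
\end{equation}
A map satisfying the first identity will be called \emph{equivariant}.  We say
that $\Phi$ \emph{respects the scaling groups} if
$(\tau_t\otimes\tau_t)\Psi=\Psi\tau_t$ for all $t\in\R$.  When $\Phi$ takes
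values in $M_u(\HH)$, this says that $\Phi(\omega\tau_t)=\Phi(\omega)\tau^u_t$.

\subsection{Standard homomorphisms}

A \emph{ternary ring of operators} (TRO) is a closed subspace of a C$^*$-algebra
which is closed under $(x,y,z)\mapsto xy^*z$.  A \emph{ternary homomorphism} is a
linear map preserving this product.  Such a map has closed range, and is a
complete quotient map onto its range; in particular, it is a complete isometry if
it is injective.  See \cite[Chapter~8]{bm}.

Let $\mu\in M_u(\HH)$ be a non-zero contractive idempotent, and set
$X_\mu=L_\mu(L^\infty(\HH))$.  This is a $\sigma$-weakly closed TRO; see
\cite{nsss,kas}, or apply Proposition~\ref{prop:tro} below with $\G$ trivial.
Actions of quantum groups on TROs were introduced by Salmi and Skalski \cite{ss}.

\begin{definition}
An \emph{equivariant action} of $\G$ on $X_\mu$ is an injective normal ternary
homomorphism $\alpha:X_\mu\rightarrow X_\mu\vnten L^\infty(\G)$ which satisfies,
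on $X_\mu$,
\[ (\Delta_\HH\otimes\iota)\alpha=(\iota\otimes\alpha)\Delta_\HH, \qquad
(\alpha\otimes\iota)\alpha=(\iota\otimes\Delta_\G)\alpha. \]
Then $\Psi=\alpha L_\mu$ satisfies (\ref{eq:Psi}).  We call the resulting
homomorphism $\Phi$ the \emph{standard homomorphism} given by $(\mu,\alpha)$.
\end{definition}

Suppose that $\mu$ is the counit, so that $X_\mu=L^\infty(\HH)$.  Then
$\alpha(1)=1\otimes u$ for some $u$ in the intrinsic group of $\G$, and
$x\mapsto\alpha(x)(1\otimes u^*)$ is a homomorphism of quantum groups in the
sense of Meyer, Roy and Woronowicz \cite{mrw}.  A general pair $(\mu,\alpha)$
should be thought of as a homomorphism from $\G$ to the automorphism group of the
line bundle $X_\mu$.

\section{Completely contractive homomorphisms}\label{sec:cc}

In this section $\Phi:L^1(\G)\rightarrow\mc M(\HH)$ is a non-zero completely
contractive homomorphism, and $\Psi$ is as in (\ref{eq:Psi}).  Write
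$M=L^\infty(\G)$, $N=L^\infty(\HH)$, $\hat N=L^\infty(\hat\HH)$ and
$K=L^2(\HH)$.  From now on $W$ is the fundamental unitary of $\HH$, and $W^\G$ is
that of $\G$; all objects with a hat belong to $\hat\HH$.  For $\xi,\eta\in K$
set
\[ w(\xi,\eta)=(\iota\otimes\omega_{\xi,\eta})(W), \quad\text{where}\quad
\omega_{\xi,\eta}(a)=(a\xi|\eta). \]
Our first lemma adapts the representation of multipliers in \cite{jnr}.

\begin{lemma}\label{lem:U}
There is a corepresentation $U\in M\vnten\hat N$, with $\|U\|\leq1$, such that
$(\Psi\otimes\iota)(W)=W_{13}U_{23}$.  The map $\Phi$ respects the scaling groups
if and only if $(\tau_t\otimes\hat\tau_t)(U)=U$ for all $t$.
\end{lemma}
\begin{proof}
Let $Y=W_{13}^*(\Psi\otimes\iota)(W)$.  By equivariance,
\[ (\Delta\otimes\iota\otimes\iota)(Y)
=W_{24}^*W_{14}^*(\iota\otimes\Psi\otimes\iota)(W_{13}W_{23})=1\otimes Y. \]
So $Y=U_{23}$ for some contraction $U$.  Applying the second identity of
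(\ref{eq:Psi}) to the first leg of $W$ gives
$(\Delta\otimes\iota)(U)=U_{13}U_{23}$.  Finally, applying
$(\tau_t\otimes\tau_t)\Psi\otimes\hat\tau_t$ and $\Psi\tau_t\otimes\hat\tau_t$ to
$W$ gives $W_{13}(\tau_t\otimes\hat\tau_t)(U)_{23}$ and $W_{13}U_{23}$,
respectively.  As the slices of $W$ are dense in $N$, the last claim follows.
\end{proof}

Let $\pi(\omega)=(\omega\otimes\iota)(U)$, and let $p\not=0$ be the projection
onto the closed span of $\pi(L^1(\G))K$.  Notice that
\begin{equation}\label{eq:shift}
\Phi(\omega)\big(w(\xi,\eta)\big)=w(\pi(\omega)\xi,\eta).
\end{equation}
The map $\Psi^\dagger:x\mapsto\Psi(x^*)^*$ is also a normal complete contraction
satisfying (\ref{eq:Psi}).  Let $\tilde U$ be its corepresentation.

\subsection{The r\^ole of the scaling group}

The next lemma is a form of \cite[Theorem~5.9]{daws1}.

\begin{lemma}\label{lem:dagger}
For $\omega\in L^1(\G)$ and entire $\nu\in L^1(\hat\HH)$,
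\[ \ip{\tilde U^*}{\omega\otimes\nu\hat S}=\ip{U}{\omega\otimes\nu}, \qquad
\ip{U^*}{\omega\otimes\nu\hat S}=\ip{\tilde U}{\omega\otimes\nu}. \]
\end{lemma}
\begin{proof}
Let $L=\Phi(\omega)$, $a=\pi(\omega)$ and $b=(\omega\otimes\iota)(\tilde U^*)$.
Then $(L\otimes\iota)(W)=W(1\otimes a)$ and
$(L\otimes\iota)(W^*)=(1\otimes b)W^*$.  If $c=(\theta\otimes\iota)(W^*)$ with
$\theta\in L^1(\HH)$, then $bc=(\theta L\otimes\iota)(W^*)$.  So
$bc\in D(\hat S)$ and $\hat S(bc)=\hat S(c)a$.  Such $c$ form a core, so this
holds for all $c\in D(\hat S)$.  Taking $c=1$ gives $\hat S(b)=a$, which is the
first identity.  For the second, exchange $\Psi$ and $\Psi^\dagger$.
\end{proof}

We now give three conditions under which a contractive corepresentation is
essentially unitary.  The use of the antipode in the first follows Brannan, Daws
and Samei \cite{bds}.

\begin{lemma}\label{lem:unitary}
A corepresentation $U\in M\vnten\mc B(K)$ with $\|U\|\leq1$ is essentially
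unitary in each of the following cases:
\begin{enumerate}
\item\label{u:one} there is a contraction $V\in M\vnten\mc B(K)$ such that, for
all $\nu\in\mc B(K)_*$, we have $(\iota\otimes\nu)(U)\in D(S)$ and
$S((\iota\otimes\nu)(U))=(\iota\otimes\nu)(V)$;
\item\label{u:two} $U$ is a partial isometry;
\item\label{u:three} $\G$ is compact, or discrete, or a locally compact group.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $\pi$ and $p$ as above, and let $p'$ be the projection onto the closed
span of $\pi(L^1(\G))^*K$.  Then $U=(1\otimes p)U(1\otimes p')$.  We shall show
that $U^*U\geq1\otimes p$.  Each hypothesis passes to the corepresentation $U^*$
of $\G^\op$ (in the first case, with $V^*$ in place of $V$), so also
$UU^*\geq1\otimes p'$.  The result will follow, as then
\[ 1\otimes p\leq U^*U\leq1\otimes p'\leq UU^*\leq1\otimes p. \]

Assume (\ref{u:one}).  For a normal functional $\nu$ on $\mc B(L^2(\G)\otimes K)$,
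\[ S\big((\iota\otimes\nu)(W^\G_{12}U_{13})\big)
=(\iota\otimes\nu)(V_{13}W^{\G*}_{12}). \]
Indeed, for product functionals this holds as $S$ is anti-multiplicative, and the
general case follows as $S$ is closed.  Now
$U_{23}W^\G_{12}=W^\G_{12}U_{13}U_{23}$.  Applying $S$ to the slices of this
identity gives $U_{23}W^{\G*}_{12}=V_{13}W^{\G*}_{12}U_{23}$.  Multiplying on the
right by $W^\G_{12}$, we get $U_{23}=V_{13}U_{13}U_{23}$.  Slicing the middle leg
shows that $VU(1\otimes p)=1\otimes p$.  As $U$ and $V$ are contractions,
$U^*U\geq1\otimes p$.

For the other two cases, set $y=U^*U$.  Then
\begin{equation}\label{eq:sub}
(\Delta\otimes\iota)(y)=U_{23}^*y_{13}U_{23}\leq y_{23}.
\end{equation}
It is enough to prove equality here.  For then $(1-y_{13})U_{23}=0$, and so
$y(1\otimes p)=1\otimes p$.

In case (\ref{u:two}), $y$ is a projection, and (\ref{eq:sub}) gives
$(1-y_{23})W^{\G*}_{12}y_{23}=0$.  Thus $(1-y)(a\otimes1)y=0$ for all
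$a\in L^\infty(\hat\G)$.  This algebra is self-adjoint, so $y$ commutes with
$L^\infty(\hat\G)\otimes1$.  Hence $y_{23}$ commutes with $W^\G_{12}$, which
gives equality.

In case (\ref{u:three}), slicing by positive functionals reduces us to showing
that if $x\in M$ is self-adjoint with $\Delta(x)\leq1\otimes x$, then
$\Delta(x)=1\otimes x$.  If $\G$ is compact with Haar state $h$, then the
faithful state $h\otimes h$ vanishes on $1\otimes x-\Delta(x)$.  If $\G$ is a
group, then $x(st)\leq x(t)$ almost everywhere, and the substitution
$(s,t)\mapsto(s^{-1},st)$ gives the reverse inequality.  If $\G$ is discrete, let
$\epsilon$ be the counit and $e$ its support.  Applying $\iota\otimes\epsilon$
shows that $z=\epsilon(x)1-x\geq0$.  Also $1\otimes z\leq\Delta(z)$ and $ze=0$,
so $(1\otimes z)\Delta(e)=0$.  With $\psi$ the right Haar weight, we get
$\psi(e)z^2=(\psi\otimes\iota)((1\otimes z)\Delta(e)(1\otimes z))=0$, and so $x$
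is a scalar.
\end{proof}

\begin{proposition}\label{prop:tau}
The map $\Phi$ respects the scaling groups if and only if both $U$ and $\tilde U$
are essentially unitary.
\end{proposition}
\begin{proof}
Let $\omega\in L^1(\G)$ and $\nu\in L^1(\hat\HH)$ be entire.  Suppose that $\Phi$
respects the scaling groups.  Then $\Psi^\dagger$ also intertwines them, so
$\tilde U^*$ is invariant under $\tau_t\otimes\hat\tau_t$.  By
Lemma~\ref{lem:dagger} and analytic continuation,
\[ \ip{U}{\omega S\otimes\nu}
=\ip{\tilde U^*}{\omega R\tau_{-i/2}\otimes\nu\hat R\hat\tau_{-i/2}}
=\ip{(R\otimes\hat R)(\tilde U^*)}{\omega\otimes\nu}. \]
By continuity, the outer terms agree for every $\nu$.  As $R\otimes\hat R$ is an
anti-automorphism, $V=(R\otimes\hat R)(\tilde U^*)$ is a contraction, so
Lemma~\ref{lem:unitary}(\ref{u:one}) applies to $U$.  By symmetry it applies to
$\tilde U$.

Conversely, suppose that $U$ and $\tilde U$ are essentially unitary.  Using
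(\ref{eq:SU}) and Lemma~\ref{lem:dagger} alternately,
\[ \ip{U}{\omega S^2\otimes\nu\hat S^2}=\ip{U^*}{\omega S\otimes\nu\hat S^2}
=\ip{\tilde U}{\omega S\otimes\nu\hat S}=\ip{\tilde U^*}{\omega\otimes\nu\hat S}
=\ip{U}{\omega\otimes\nu}. \]
As $S^2=\tau_{-i}$, the entire function
$z\mapsto\ip{U}{\omega\tau_z\otimes\nu\hat\tau_z}$ has period $i$.  It is bounded
on horizontal strips, and hence is constant.  So $U$ is invariant under
$\tau_t\otimes\hat\tau_t$.
\end{proof}

\subsection{Recovering the ternary structure}

A complete contraction $\Theta$ from a C$^*$-algebra $A$ to $\mc B(H)$ can be
written as $\Theta(x)=V_1^*\rho(x)V_2$, where $\rho$ is a non-degenerate
$*$-representation and $V_1,V_2$ are contractions \cite[Theorem~8.4]{paul}.  If
$\Theta$ is normal, then on passing to the normal part we may take $\rho$ to be
normal.  We use the following version of the multiplicative domain.

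\begin{lemma}\label{lem:domain}
The set
\[ \mc D=\{x\in A:\rho(x)V_2=V_1\Theta(x),\ \rho(x)^*V_1=V_2\Theta(x)^*\} \]
is a TRO, on which $\Theta$ is a ternary homomorphism.  If $(x_k)$ is a family in
$A$ with $\sum_kx_k^*x_k\leq1$ and $\sum_k\Theta(x_k)^*\Theta(x_k)=1$, then $V_2$
is an isometry, and $\rho(x_k)V_2=V_1\Theta(x_k)$ for all $k$.
\end{lemma}
\begin{proof}
For $x,y,z\in\mc D$ we have $\rho(xy^*z)V_2=V_1\Theta(x)\Theta(y)^*\Theta(z)$.
As $V_1^*V_1\Theta(x)=V_1^*\rho(x)V_2=\Theta(x)$, it follows that
$\Theta(xy^*z)=\Theta(x)\Theta(y)^*\Theta(z)$.  So $xy^*z$ satisfies the first
identity defining $\mc D$, and the second is checked in the same way.  For the
last claim, set $d_k=\rho(x_k)V_2-V_1\Theta(x_k)$.  Expanding gives
$0\leq\sum_kd_k^*d_k\leq V_2^*V_2-2+1\leq0$.
\end{proof}

Let $X$ be the $\sigma$-weakly closed span of the ranges of the maps
$\Phi(\omega)$.  By (\ref{eq:shift}), $X$ is the $\sigma$-weakly closed span of
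$\{w(\xi,\eta):\xi\in pK,\ \eta\in K\}$.  The corresponding space for
$\Psi^\dagger$ is $X^*=\{x^*:x\in X\}$.  As
$(\Delta\otimes\iota)(W)=W_{13}W_{23}$, we have
$(\theta\otimes\iota)\Delta(x)\in X$ for $x\in X$ and $\theta\in L^1(\HH)$.

\begin{proposition}\label{prop:tro}
Suppose that $U$ and $\tilde U$ are essentially unitary.  Then:
\begin{enumerate}
\item\label{t:one} $\Psi$ is the $(1,2)$ entry of a normal, equivariant,
completely positive map $N\rightarrow N\vnten M_2(M)$ whose diagonal entries are
unital;
\item\label{t:two} $X$ is a TRO, and $\Psi|_X$ is an injective ternary
homomorphism;
\item\label{t:three} there is a completely contractive idempotent
$E\in\mc M(\HH)$, with range $X$, such that
$(E\otimes\iota)(W)=W(1\otimes p)$ and $\Psi E=\Psi=(E\otimes\iota)\Psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\Psi=V_1^*\rho(\cdot)V_2$ with $\rho$ normal, and form $\mc D$.  Let
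$\xi\in pK$ be a unit vector, let $(e_k)$ be an orthonormal basis of $K$, and set
$x_k=w(\xi,e_k)\in X$.  Then $\sum_kx_k^*x_k=1$, and
\begin{equation}\label{eq:column}
\sum_k\Psi(x_k)^*\Psi(x_k)
=(\iota\otimes\iota\otimes\omega_{\xi,\xi})(U_{23}^*W_{13}^*W_{13}U_{23})=1.
\end{equation}
As $\xi$ and $(e_k)$ were arbitrary, Lemma~\ref{lem:domain} shows that $V_2$ is
an isometry and that $\rho(x)V_2=V_1\Psi(x)$ for all $x\in X$.  The same argument
for $\Psi^\dagger=V_2^*\rho(\cdot)V_1$ shows that $V_1$ is an isometry and that
$\rho(x)^*V_1=V_2\Psi(x)^*$ for $x\in X$.  Thus $X\subseteq\mc D$.

Define a unital completely positive map by $\Psi_r=V_2^*\rho(\cdot)V_2$.  For
$x\in X$ we have $V_1^*\rho(x)=\Psi(x)V_2^*$, and so
\begin{equation}\label{eq:module}
\Psi(xa)=\Psi(x)\Psi_r(a) \qquad (a\in N).
\end{equation}
By (\ref{eq:column}), $\Psi_r(a)=\sum_k\Psi(x_k)^*\Psi(x_ka)\in N\vnten M$.  The
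slices $(\theta\otimes\iota)\Delta(x)$ lie in $X$, so the argument for
(\ref{eq:module}) also gives
\[ (\iota\otimes\Psi)\big(\Delta(x)\Delta(a)\big)
=(\iota\otimes\Psi)(\Delta(x))\,(\iota\otimes\Psi_r)(\Delta(a)). \]
By the equivariance of $\Psi$ and (\ref{eq:module}), this reads
\[ (\Delta\otimes\iota)(\Psi(x))\,(\Delta\otimes\iota)(\Psi_r(a))
=(\Delta\otimes\iota)(\Psi(x))\,(\iota\otimes\Psi_r)(\Delta(a)). \]
Take $x=x_k$, multiply on the left by $(\Delta\otimes\iota)(\Psi(x_k))^*$, and
sum over $k$.  We find that $\Psi_r$ is equivariant.  By symmetry,
$V_1^*\rho(\cdot)V_1$ is also an equivariant map into $N\vnten M$.  So
$a\mapsto[V_i^*\rho(a)V_j]_{i,j}$ is the map required in (\ref{t:one}).

Next, $\Psi_r$ is faithful.  Indeed, let $e$ be the largest projection with
$\Psi_r(e)=0$.  By equivariance, $\Psi_r$ annihilates
$(\theta\otimes\iota)\Delta(e)$ for each positive $\theta$.  Hence
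$\Delta(e)\leq1\otimes e$, and so $e=0$, as $\Psi_r$ is unital.  Now
$\Psi(x)^*\Psi(x)=\Psi_r(x^*x)$ for $x\in\mc D$, so $\Psi$ is injective on
$\mc D$.  It is thus a normal complete isometry on the $\sigma$-weakly closed TRO
$\mc D$.  In particular, it is a $\sigma$-weak homeomorphism onto its range, and
$\Psi(X)$ is $\sigma$-weakly closed.

As $U(1\otimes p)=U$, we have $\Psi(w(\xi,\eta))=\Psi(w(p\xi,\eta))$ for all
$\xi,\eta\in K$.  So $\Psi(N)=\Psi(X)$, and injectivity on $\mc D$ forces
$\mc D=X$.  This proves (\ref{t:two}).  Finally, $E=(\Psi|_X)^{-1}\Psi$ is a
normal completely contractive idempotent with range $X$, and
$E(w(\xi,\eta))=w(p\xi,\eta)$.  That is, $(E\otimes\iota)(W)=W(1\otimes p)$.  The
identities $\Delta E=(\iota\otimes E)\Delta$ and
$\Psi E=\Psi=(E\otimes\iota)\Psi$ follow on applying each side to the first leg
of $W$.
\end{proof}

To pass from multipliers to measures, we need an operator-valued form of
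Theorem~\ref{thm:daws}.

\begin{lemma}\label{lem:lift}
Let $P$ be a von Neumann algebra, and let $\Theta:N\rightarrow N\vnten P$ be
normal, equivariant and completely positive.  There is a completely positive map
$T:C_u(\HH)\rightarrow P$ with $(\iota\otimes\omega)\Theta=L_{\omega T}$ for all
$\omega\in P_*$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:daws} and the injectivity of $\mu\mapsto L_\mu$, there is a
positive, and hence bounded, linear map $P_*\rightarrow M_u(\HH)$ which sends
$\omega$ to the functional implementing $(\iota\otimes\omega)\Theta$.  Let $T$ be
the restriction of its adjoint to $C_u(\HH)$.

To see that $T$ is completely positive, it suffices to show that
$\mu=\Omega\circ(T\otimes\iota)$ is positive for each $n$ and each normal
positive functional $\Omega$ on $P\otimes M_n$.  Let $\mathbb F$ be the dual of a
finite group which has an irreducible representation of dimension $n$.  Then
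$M_n$ is a direct summand of $C(\mathbb F)$.  Extending $\Omega$ by zero, we may
regard $\mu$ as a functional on
$C_u(\HH)\otimes C(\mathbb F)=C_u(\HH\times\mathbb F)$.  With $\sigma$ the swap
map,
\[ L_\mu=(\iota\otimes\iota\otimes\Omega)(\iota\otimes\sigma\otimes\iota)
(\Theta\otimes\Delta_{\mathbb F}), \]
which is completely positive.  So $\mu\geq0$, by Theorem~\ref{thm:daws} for
$\HH\times\mathbb F$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\G$ and $\HH$ be locally compact quantum groups, and let $\Phi$ be a
non-zero completely contractive homomorphism from $L^1(\G)$ to $M_u(\HH)$ or,
more generally, to $\mc M(\HH)$.  The following are equivalent:
\begin{enumerate}
\item\label{m:one} $\Phi$ respects the scaling groups;
\item\label{m:two} $\Phi$ is the standard homomorphism given by a contractive
idempotent $\mu\in M_u(\HH)$ and an equivariant action $\alpha$ of $\G$ on
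$X_\mu$.
\end{enumerate}
In this case the pair $(\mu,\alpha)$ is unique, and $\Phi$ maps completely
contractively into $M_u(\HH)$.  The conditions always hold if $\G$ is compact,
discrete or a locally compact group, and they always hold if $\G$ and $\HH$ have
trivial scaling groups.
\end{theorem}
\begin{proof}
Assume (\ref{m:one}).  By Proposition~\ref{prop:tau}, we may apply
Proposition~\ref{prop:tro}.  Lift the map in its part (\ref{t:one}), using
Lemma~\ref{lem:lift}, to a completely positive map $C_u(\HH)\rightarrow M_2(M)$.
The diagonal entries of the lift are contractive, as they pull normal states back
to states.  By Stinespring's theorem, the $(1,2)$ entry
$T:C_u(\HH)\rightarrow M$ is completely contractive, and
$\Phi(\omega)=L_{\omega T}$.  So $\Phi$ maps completely contractively into
$M_u(\HH)$.

The idempotent $E$ defines a completely contractive homomorphism on the
convolution algebra of the trivial group.  By
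Lemma~\ref{lem:unitary}(\ref{u:three}), the previous paragraph applies to it.
Thus $E=L_\mu$ for a contractive idempotent $\mu\in M_u(\HH)$, and $X=X_\mu$.  By
Proposition~\ref{prop:tro} and (\ref{eq:Psi}), $\alpha=\Psi|_X$ is an equivariant
action, and $\Psi=\alpha L_\mu$.  This proves (\ref{m:two}).

Assume (\ref{m:two}).  Then $(L_\mu\otimes\iota)(W)=W(1\otimes p_\mu)$, where
$p_\mu$ is a contractive idempotent, and so a projection.  Thus
$W(1\otimes p_\mu)$ is a partial isometry in $X_\mu\vnten\mc B(K)$.  Its image
$W_{13}U_{23}$ under the ternary homomorphism $\alpha\otimes\iota$ is a partial
isometry too.  By Lemma~\ref{lem:unitary}(\ref{u:two}), $U$ is essentially
unitary.  As $\Psi^\dagger=\alpha^\dagger L_\mu^\dagger$ has the same form, so is
$\tilde U$, and Proposition~\ref{prop:tau} gives (\ref{m:one}).

For uniqueness, $\Psi L_\mu=\Psi$ shows that $p\leq p_\mu$.  If
$\xi\in(p_\mu-p)K$, then each $w(\xi,\eta)$ lies in $X_\mu$ and is annihilated by
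$\alpha$, so $\xi=0$.  Thus $p_\mu=p$, which determines $\mu$, and then
$\alpha=\Psi|_{X_\mu}$.

If both scaling groups are trivial, then (\ref{m:one}) is vacuous.  In the other
cases listed, (\ref{m:one}) follows from Lemma~\ref{lem:unitary}(\ref{u:three})
and Proposition~\ref{prop:tau}.
\end{proof}

Let us compare this with the classical theorems.  If $\HH$ is a group $H$, then
$\mu$ is the Haar measure of a compact subgroup $C$ multiplied by a character
$\chi$, and $X_\mu$ consists of the bounded measurable sections of the associated
line bundle over $H/C$.  The ternary automorphisms of $X_\mu$ which commute with
left translations are the maps $f\mapsto zf(\cdot\,h)$, where $|z|=1$ and $h$
normalises $C$ and fixes $\chi$.  If $\G$ is also a group, then contractive maps
on $L^1(\G)$ are completely contractive, and we obtain Greenleaf's theorem.  If
instead $\G$ and $\HH$ are the duals of groups $G$ and $H$, then $\mu$ is the
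indicator function of an open coset of $H$.  For $h$ in this coset,
$\alpha(\lambda(h))=\lambda(h)\otimes\lambda(a(h))$ for some $a(h)\in G$.  That
$\alpha$ is ternary says that $a$ is affine, as in \cite{is,pham}.

\begin{corollary}\label{cor:range}
A standard homomorphism $\Phi$ induces a complete isometry from
$L^1(\G)/\ker\Phi$ into $M_u(\HH)$.  In particular, its range is closed.  If
$\Phi$ is also positive, then its range is completely isometrically isomorphic,
as an algebra, to $L^1(\G_0)$ for some locally compact quantum group $\G_0$.
\end{corollary}
\begin{proof}
Let $T:C_u(\HH)\rightarrow M$ be as in the proof of the theorem, so that
$(T\otimes\iota)(\mc W)=U$.  Let $B_0$ be the range of the idempotent
$(\iota\otimes\mu)\Delta_u$ on $C_u(\HH)$.  This is the closed span of the
elements $(\iota\otimes\omega_{\xi,\eta})(\mc W)$ with $\xi\in pK$, and the
corresponding space for $\Psi^\dagger$ is $B_0^*$.  So the first paragraph of the
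proof of Proposition~\ref{prop:tro}, with $T$ and $\mc W$ in place of $\Psi$ and
$W$, shows that $B_0$ lies in the set $\mc D$ for $T$.  As $U(1\otimes p)=U$, we
have $T\circ(\iota\otimes\mu)\Delta_u=T$.  Thus $T(C_u(\HH))=T(\mc D)$ is a TRO,
and $T$ is a complete quotient map onto it.  The $\sigma$-weak closure of this
TRO is $Y=(\ker\Phi)^\perp$.  Kaplansky's density theorem for TROs now shows that
$\Phi$ induces a complete isometry on $Y_*=L^1(\G)/\ker\Phi$.

Suppose that $\Phi$ is positive, and extend $T$ normally to the bidual.  Then
$T(1)$ is a positive character of $L^1(\G)$, so $1=T(1)\in Y$, and $Y$ is a von
Neumann algebra.  It is the $\sigma$-weakly closed span of the slices of $U$, so
$\Delta(Y)\subseteq Y\vnten Y$ and $\tau_t(Y)=Y$.  Also $\tilde U=U$, so the
proof of Proposition~\ref{prop:tau} and (\ref{eq:SU}) give
$(R\otimes\hat R)(U^*)=U^*$.  Hence $R(Y)=Y$.  By a theorem of Baaj and Vaes
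\cite[Proposition~A.5]{bv}, a von Neumann subalgebra with these three properties
is $L^\infty(\G_0)$ for a locally compact quantum group $\G_0$.
\end{proof}

\section{Positive and contractive homomorphisms}\label{sec:pos}

In this section $\G$ and $\HH$ have trivial scaling groups, as Kac algebras do.
Then $S=R$, and $L^1(\G)$ is a Banach $*$-algebra for
$\ip{x}{\omega^\sharp}=\overline{\ip{R(x)^*}{\omega}}$, with enveloping
C$^*$-algebra $C_u(\hat\G)$.  Let $\Phi:L^1(\G)\rightarrow M_u(\HH)$ be a
non-zero positive homomorphism.  Set $B=C_u(\HH)$, and let
$T=\Phi^*:B^{**}\rightarrow M$.  As $T(1)$ is a positive character, $T(1)=1$.

We can no longer amplify $T$, so there is at first no bounded operator $U$, and
we work with its matrix entries instead.  Set
\[ \pi(\omega)=(\Phi(\omega)\otimes\iota)(\mc W), \qquad
w(\xi,\eta)=(\iota\otimes\omega_{\xi,\eta})(\mc W)\in B, \qquad
u(\xi,\eta)=T(w(\xi,\eta)). \]
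Then $\pi:L^1(\G)\rightarrow\hat N$ is a bounded homomorphism, and
$\ip{u(\xi,\eta)}{\omega}=(\pi(\omega)\xi|\eta)$.  Define $p$ as before, and let
$(e_k)$ be an orthonormal basis of $K$.

Write $x\circ y=\frac12(xy+yx)$.  Kadison's inequality \cite{kad}, applied to the
real and imaginary parts of $x$, gives $T(x)^*\circ T(x)\leq T(x^*\circ x)$.  The
antipode of $\hat\HH$ is $\hat R:a\mapsto Ja^*J$, where $J$ is the modular
conjugation for $\HH$, and so $w(\xi,\eta)^*=w(J\xi,J\eta)$.  As $\mc W$ is
unitary, it follows that for a unit vector $\xi$ each of the families
$(w(\xi,e_k))_k$ and $(w(e_k,\xi))_k$ satisfies
$\sum_kx_k^*x_k=\sum_kx_kx_k^*=1$.  Hence
\begin{equation}\label{eq:rowcol}
\sum_ku(\xi,e_k)^*\circ u(\xi,e_k)\leq1, \qquad
\sum_ku(e_k,\xi)^*\circ u(e_k,\xi)\leq1.
\end{equation}
So these families are bounded both as rows and as columns, which makes the sums
below $\sigma$-weakly convergent.

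\begin{lemma}\label{lem:inverse}
For $\xi\in pK$ and $\eta\in K$, we have
$\sum_kR(u(e_k,\eta))\circ u(\xi,e_k)=(\xi|\eta)1$.
\end{lemma}
\begin{proof}
For any $\zeta\in K$, set $x=u(\zeta,\eta)$, $a_k=u(e_k,\eta)$ and
$b_k=u(\zeta,e_k)$.  As $\pi$ is a homomorphism,
$\Delta(x)=\sum_ka_k\otimes b_k$.  Thus, for $\nu\in\mc B(L^2(\G))_*$,
\[ (\iota\otimes\nu)\big((1\otimes x)W^\G\big)
=\sum_k(\iota\otimes\nu)\big(W^\G(1\otimes b_k)\big)\,a_k. \]
Applying the normal map $S=R$ shows that
$(1\otimes x)W^{\G*}=\sum_k(R(a_k)\otimes1)W^{\G*}(1\otimes b_k)$, that is,
\[ 1\otimes x=\sum_k(R(a_k)\otimes1)\Delta(b_k). \]
Slice the second leg by $\omega\in L^1(\G)$.  As
$(\iota\otimes\omega)\Delta(b_k)=u(\pi(\omega)\zeta,e_k)$, we get
\[ (\xi|\eta)1=\sum_kR(u(e_k,\eta))\,u(\xi,e_k) \]
for $\xi=\pi(\omega)\zeta$.  Both sides are bounded and linear in $\xi$, so this
holds for all $\xi\in pK$.  The same argument for $\G'$ gives the identity with
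each product reversed, and we take the average of the two.
\end{proof}

Let $\mc C\subseteq B$ be the closed span of
$\{w(\xi,\eta):\xi\in pK,\ \eta\in K\}$.

\begin{proposition}\label{prop:jordan}
There is an essentially unitary corepresentation $U\in M\vnten\hat N$ with
$\pi(\omega)=(\omega\otimes\iota)(U)$ and $U^*U=1\otimes p$.  Furthermore,
$T(x\circ y)=T(x)\circ T(y)$ for $x\in\mc C$ and $y\in B$.
\end{proposition}
\begin{proof}
Let $\xi\in pK$ be a unit vector, and set $a_k=R(u(e_k,\xi))^*$ and
$b_k=u(\xi,e_k)$.  By (\ref{eq:rowcol}) and Lemma~\ref{lem:inverse},
\[ 0\leq\sum_k(a_k-b_k)^*\circ(a_k-b_k)
=\sum_ka_k^*\circ a_k+\sum_kb_k^*\circ b_k-2\leq0. \]
So $a_k=b_k$ and $\sum_kb_k^*\circ b_k=1$.  The basis was arbitrary, so for all
$\xi\in pK$ and $\eta\in K$ we have $R(u(\eta,\xi))^*=u(\xi,\eta)$, and equality
holds in Kadison's inequality at $x=w(\xi,\eta)$.

The first of these facts says that $\pi(\omega)p=\pi(\omega^\sharp)^*p$ for all
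$\omega$, and the right-hand side is $\pi(\omega^\sharp)^*$.  Hence
$\pi(\omega^\sharp)^*=p\pi(\omega)p$, and so
$\pi(\omega^\sharp)=p\pi(\omega^\sharp)p$ for all $\omega$.  It follows that
$\pi$ is a $*$-representation, which gives $U$.  For the last claim, compose the
positive sesquilinear map $(x,y)\mapsto T(x^*\circ y)-T(x)^*\circ T(y)$ with
states, apply the Cauchy--Schwarz inequality, and take adjoints.
\end{proof}

Consider the following essentially unitary corepresentations of $\G$ on
$K\otimes K$:
\[ A=(\iota\otimes\hat\Delta)(U), \quad A'=(\iota\otimes\sigma\hat\Delta)(U),
\quad C=U_{13}U_{12}, \quad C'=U_{12}U_{13}. \]
Their essential subspaces are given by the projections $q=\hat\Delta(p)$,
$q'=\sigma(q)$, $p\otimes p$ and $p\otimes p$.  If $x=w(\xi,\eta)$ and
$y=w(\xi',\eta')$, then their slices by
$\omega_{\xi,\eta}\otimes\omega_{\xi',\eta'}$ are, in order,
\[ T(yx), \quad T(xy), \quad T(y)T(x), \quad T(x)T(y). \]

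\begin{lemma}\label{lem:algebra}
We have $q(p\otimes1)=q(1\otimes p)=p\otimes p$.  The space $\mc C$ is a
C$^*$-subalgebra of $B$, and $T(B)$ lies in the closure of $T(\mc C)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:jordan}, $(A+A')(1\otimes p\otimes1)=C+C'$.  This is a
linear relation between four $*$-representations of $L^1(\G)$, so it extends to
$C_u(\hat\G)$.  Evaluating along an approximate identity gives
$(q+q')(p\otimes1)=2p\otimes p$.  Compressing by $p\otimes p$ shows that
$q\geq p\otimes p$, and compressing by $p\otimes(1-p)$ shows that
$q(p\otimes(1-p))=0$.  So $q(p\otimes1)=p\otimes p$, and similarly
$q(1\otimes p)=p\otimes p$.  Therefore
\[ \mc W_{13}\mc W_{12}(1\otimes p\otimes p)
=(\iota\otimes\hat\Delta)\big(\mc W(1\otimes p)\big)(1\otimes p\otimes p), \]
and slicing shows that $\mc C$ is an algebra.  As $T$ preserves the involution,
$u(\xi,\eta)^*=u(J\xi,J\eta)$.  So $J\pi(L^1(\G))J=\pi(L^1(\G))$, whence $JpJ=p$,
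and $\mc C$ is self-adjoint.  The last claim holds as
$u(\xi,\eta)=u(p\xi,\eta)$.
\end{proof}

So $T$ is a Jordan $*$-homomorphism on the C$^*$-algebra $\mc C$.  As in
\cite{des,dp}, we split it into a homomorphism and an anti-homomorphism, and must
then show that only one of these is needed.

\begin{proposition}\label{prop:dichotomy}
The map $T|_{\mc C}$ is multiplicative or anti-multiplicative.
\end{proposition}
\begin{proof}
Let $M_0=T(\mc C)''$.  By St{\o}rmer's theorem \cite[Theorem~3.3]{sto}, there is
a central projection $z\in M_0$ such that $zT$ is multiplicative, and $(1-z)T$ is
anti-multiplicative, on $\mc C$.  We identify $z$ with $z\otimes1$, and regard
$C$ and $C'$ as unitary corepresentations on $pK\otimes pK$.  Then
\[ A_0=A(1\otimes p\otimes p)=zC+(1-z)C'. \]
Thus $pK\otimes pK$ is invariant for $A$, and $A_0$ is a unitary corepresentation
on it.  Set
\[ D=A_0-C=(1-z)(C'-C), \qquad D'=A_0-C'=z(C-C'). \]
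We must show that $D=0$ or $D'=0$.

The slices of $D$ have the same $\sigma$-weakly closed span as the commutators in
$(1-z)M_0$.  This set is self-adjoint, and as $[a,b]c=[a,bc]-b[a,c]$, its support
is a central projection $s\leq1-z$ of $M_0$.  Similarly, the slices of $D'$ have
a central support $s'\leq z$.  Let $f=s'\otimes s$, and treat $pK\otimes pK$ as a
single leg.  As $s'A_0=s'C$ and $sA_0=sC'$,
\[ f\,(\Delta\otimes\iota)(D)=(A_0)_{13}D_{23}\,f, \qquad
(\Delta\otimes\iota)(D')\,f=f\,D'_{13}(A_0)_{23}. \]
Multiply the first identity on the right by $\Delta(1-s)$.  The left-hand side
vanishes, and $A_0$ is unitary, so $D_{23}f\Delta(1-s)=0$.  By the definition of
$s$, this gives $f\Delta(1-s)=0$.  In the same way, the second identity gives
$\Delta(1-s')f=0$.  Hence $f\Delta(2-s-s')=0$.  As $ss'=0$, the element $2-s-s'$
is invertible, so $f=0$.  Thus $s=0$ or $s'=0$.
\end{proof}

In the following, we identify $L^1(\G')$ with $L^1(\G)$ as a Banach algebra.  We
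also use that the intrinsic group of $\HH$ lifts to $M(C_u(\HH))$, see
\cite[Section~4.3]{dp}.

\begin{theorem}\label{thm:pos}
Let $\G$ and $\HH$ have trivial scaling groups, and let
$\Phi:L^1(\G)\rightarrow M_u(\HH)$ be a non-zero homomorphism.  Suppose that
either:
\begin{enumerate}
\item $\Phi$ is positive; or
\item $\Phi$ is contractive, and $\Phi^*(v)\not=0$ for some $v$ in the intrinsic
group of $\HH$.
\end{enumerate}
Then $\Phi$ is a standard homomorphism on $L^1(\G)$ or on $L^1(\G')$.  In the
first case it is completely positive there.
\end{theorem}
\begin{proof}
Let $\Phi$ be positive, and suppose that $T|_{\mc C}$ is multiplicative, so that
$A_0=C$.  By Lemma~\ref{lem:algebra},
\[ A(1\otimes p\otimes1)=A(1\otimes1\otimes p)=A_0=C. \]
Hence $T(xy)=T(x)T(y)$ whenever $x,y\in B$ and at least one of them lies in
$\mc C$.  So, for a positive matrix $[y_{ij}]$ over $B$, and for $c_i\in\mc C$,
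\[ \sum_{i,j}T(c_i)^*T(y_{ij})T(c_j)
=T\Big(\sum_{i,j}c_i^*y_{ij}c_j\Big)\geq0. \]
The elements $T(y_{ij})$ lie in the C$^*$-algebra $T(\mc C)$, so
$[T(y_{ij})]\geq0$.  Thus $T$ is completely positive, hence completely
contractive, and Theorem~\ref{thm:main} applies.  If $T|_{\mc C}$ is
anti-multiplicative, the same argument applies with $M$ replaced by its opposite
algebra, that is, with $\G$ replaced by $\G'$.

In the second case, $u=T(v)$ is a character of $L^1(\G)$, so it lies in the
intrinsic group of $\G$.  The map $x\mapsto T(xv)u^*$ is a unital contraction,
hence positive, and it is again the adjoint of a homomorphism.  By the first case
it is completely contractive into $M$ or into the opposite algebra.  The same is
then true of $T$, and Theorem~\ref{thm:main} applies.
\end{proof}

If $\HH$ is the dual of a group $H$, then its intrinsic group is $H$, which
separates the points of $B(H)$.  So the theorem covers every non-zero contractive
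homomorphism $L^1(\G)\rightarrow B(H)$.  Taking $\G$ to be the dual of a group
gives the affine and anti-affine maps of \cite{pham}.

\section{A homomorphism which is not standard}\label{sec:exotic}

We first recall some facts about Faddeev's quantum dilogarithm, for which see
\cite{fkv} or the appendix to \cite{ak}.  For $0<b<1$ set $Q=b+b^{-1}$ and
\begin{equation}\label{eq:dilog}
e_b(z)=\exp\int_{\R+i0}\frac{e^{-2izt}}{4\sinh(bt)\sinh(t/b)}\,\frac{dt}{t}
\qquad (|\im z|<Q/2).
\end{equation}
Then $\overline{e_b(z)}=e_b(\bar z)^{-1}$.  As $x\rightarrow-\infty$ we have
$e_b(x+iy)\rightarrow1$, and as $x\rightarrow+\infty$ we have
$|e_b(x+iy)|\sim e^{-2\pi xy}$, both locally uniformly in $y$.  There is a
constant $\zeta_b\not=0$ such that
\begin{equation}\label{eq:fourier}
\int_{\R+i\eta}e_b(z)e^{2\pi isz}\,dz=\zeta_b\,e^{-i\pi s^2}e_b(s+iQ/2)
\qquad (0<\eta<Q/2,\ -\eta<\im s<0).
\end{equation}

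Let $\pp$ and $\qq$ be the momentum and position operators on $L^2(\R)$, with
$[\pp,\qq]=(2\pi i)^{-1}$.  Kashaev's operator \cite{kash}
\[ F_b=e^{2\pi i\pp_1\qq_2}\,e_b(\qq_1+\pp_2-\qq_2)^{-1} \]
is a multiplicative unitary on $L^2(\R)\otimes L^2(\R)$.  Suppose that $b^2$ is
irrational.  It is shown by Ip \cite{ip} that $\mc B(L^2(\R))$, with the
coproduct $\Delta_b(x)=F_b^*(1\otimes x)F_b$, is a locally compact quantum group
$\G_b$, the \emph{quantum plane}.  Its regular corepresentation is a multiple of
$F_b$, so the slices of $F_b$ are $\sigma$-weakly dense in $\mc B(L^2(\R))$.  (Up
to passing to the commutant, the presentation in \cite{ip} uses the positive
generators $\mathsf A=e^{2\pi b\pp}$ and $\mathsf B=e^{2\pi b\qq}$, with
$\Delta(\mathsf A)=\mathsf A\otimes\mathsf A$ and
$\Delta(\mathsf B)=\mathsf B\otimes\mathsf A+1\otimes\mathsf B$.)

Fix $0<b<b'<1$ with $b^2$ and $b'^2$ irrational.  Let $Q'=b'+b'^{-1}$ and
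$\delta=(Q-Q')/4$, so that $0<\delta<Q/2$.

\begin{lemma}\label{lem:levy}
There is a probability measure $\nu$ on $\R$, whose Fourier transform
$c(s)=\int e^{2\pi isr}\,d\nu(r)$ satisfies $0<|c(s)|<1$ for all real $s\not=0$,
such that
\[ e_b(x+i\delta)=\int_\R e_{b'}(x-r)\,d\nu(r) \qquad (x\in\R). \]
\end{lemma}
\begin{proof}
Set
\[ f_b(t)=\frac{1}{(1-e^{-2bt})(1-e^{-2t/b})}, \qquad
m(t)=\frac{f_b(t)-f_{b'}(t)}{t}. \]
We claim that $m(t)>0$ for real $t\not=0$.  The function $h(x)=2x/(e^{2x}-1)$ is
strictly decreasing on $\R$, and
\[ b\,\frac{\partial}{\partial b}\log f_b(t)=h(t/b)-h(bt). \]
For $b<1$ this is negative if $t>0$ and positive if $t<0$, which proves the
claim.  The function $m$ decays exponentially at $\pm\infty$.  Near $0$ we have
$f_b(t)=\frac1{4t^2}+\frac Q{4t}+O(1)$, so $m(t)=\delta t^{-2}+O(t^{-1})$.  Thus
$m(t)\,dt$ is a L\'evy measure.  By the L\'evy--Khintchine theorem,
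\[ c(s)=\exp\Big(\mathrm{p.v.}\!\int_\R(e^{-2ist}-1)\,m(t)\,dt\Big) \]
is the Fourier transform of a probability measure $\nu$.  This measure has
exponential moments of small order, so the formula remains valid for small
$|\im s|$.  As $m>0$, we have $0<|c(s)|<1$ for real $s\not=0$.

For $\im s$ small and negative, (\ref{eq:dilog}) gives
\[ \frac{e_b(s+iQ/2)}{e_{b'}(s+iQ'/2)}
=\exp\int_{\R+i0}e^{-2ist}m(t)\,dt=\kappa\,e^{-2\pi s\delta}c(s), \]
for a constant $\kappa$.  Here we have used that $(e^{-2ist}-1)m(t)$ has a simple
pole at $0$ with residue $-2is\delta$, and that the integral over $\R+i0$ is the
principal value minus $\pi i$ times this residue.  Take $\eta>0$ small, and
$-\eta<\im s<0$.  By (\ref{eq:fourier}), there is a constant $\kappa'$ with
\[ \int_\R e_b(x+i\eta+i\delta)e^{2\pi isx}\,dx
=\kappa'\,c(s)\int_\R e_{b'}(x+i\eta)e^{2\pi isx}\,dx, \]
and the integrals converge absolutely.  By uniqueness of Fourier transforms,
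\[ e_b(x+i\eta+i\delta)=\kappa'\int_\R e_{b'}(x-r+i\eta)\,d\nu(r). \]
Letting $x\rightarrow-\infty$ shows that $\kappa'=1$.  Now let
$\eta\rightarrow0$, using dominated convergence.
\end{proof}

\begin{theorem}\label{thm:exotic}
There is a completely positive, completely contractive homomorphism
$\Phi:L^1(\G_b)\rightarrow L^1(\G_{b'})$ which is injective and has dense range,
but is not isometric.  It is not standard, and does not respect the scaling
groups.
\end{theorem}
\begin{proof}
Define a normal unital completely positive map
$T:L^\infty(\G_{b'})\rightarrow L^\infty(\G_b)$ by
\[ T(x)=\int_\R e^{-2\pi ir\pp}\,x\,e^{2\pi ir\pp}\,d\nu(r). \]
For $-\delta\leq\im z\leq0$, set
\[ U_z=e^{2\pi i\pp_1\qq_2}\,e_b(\qq_1+\pp_2-\qq_2+z)^{-1}. \]
This is a bounded, strongly continuous function of $z$, which is holomorphic in
the interior of the strip.  For real $z$,
\[ U_z=(1\otimes e^{-2\pi iz\qq})F_b(1\otimes e^{2\pi iz\qq}) \]
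is a corepresentation of $\G_b$.  By analytic continuation, every $U_z$ is a
corepresentation of $\G_b$.

As $e^{-2\pi ir\pp}\qq\,e^{2\pi ir\pp}=\qq-r$, the complex conjugate of the
identity in Lemma~\ref{lem:levy} shows that
$(T\otimes\iota)(F_{b'})=U_{-i\delta}$.  Hence
\[ (\Delta_bT\otimes\iota)(F_{b'})=(U_{-i\delta})_{13}(U_{-i\delta})_{23}
=\big((T\otimes T)\Delta_{b'}\otimes\iota\big)(F_{b'}). \]
The slices of $F_{b'}$ are dense, so $\Delta_bT=(T\otimes T)\Delta_{b'}$.  Thus
the preadjoint $\Phi$ of $T$ is a homomorphism.

The map $T$ multiplies the Weyl operator $e^{2\pi i(t\pp+s\qq)}$ by
$c(-s)\not=0$.  So $T$ has $\sigma$-weakly dense range, and $\Phi$ is injective.
If $T(x)=0$ and $\omega$ is a normal functional, then the bounded continuous
function $r\mapsto\ip{e^{2\pi ir\pp}xe^{-2\pi ir\pp}}{\omega}$ is annihilated by
convolution with $\nu$.  As $c$ has no zeros, this function vanishes, by Wiener's
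Tauberian theorem.  So $T$ is injective, and $\Phi$ has dense range.

If $\Phi$ were isometric, it would be onto, and $T$ would be an isometry.
However, $\|T(e^{2\pi is\qq})\|=|c(-s)|<1$ for $s\not=0$.  The last claims now
follow from Corollary~\ref{cor:range} and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
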